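\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rbb}{\mathbb R}
\newcommand{\Zbb}{\mathbb Z}
\newcommand{\J}{\mathcal J}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Pc}{\mathcal P}
\newcommand{\hX}{\hat X}
\newcommand{\hU}{\hat U}
\newcommand{\hY}{\hat Y}
\newcommand{\hZ}{\hat Z}
\newcommand{\hA}{\hat A}
\newcommand{\tY}{\tilde Y}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Mas}{Mas}
\newcommand{\mm}[1]{\begin{pmatrix}#1\end{pmatrix}}
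\newcommand{\Nab}[1]{\N(#1,[a,b])}
\newcommand{\Nsab}[1]{\N^*(#1,[a,b])}

\begin{document}

\title[Oscillation numbers and Lidskii angles]{Oscillation numbers and Lidskii
angles\\[1mm] via inertia of symmetric matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Elyseeva, \v{S}epitka, and \v{S}imon
Hilscher (2021) which expresses the oscillation number and the dual oscillation
number of a continuous Lagrangian path in $\Rbb^{2n}$ by its Lidskii angles. The
proof starts from the definitions. It shows that, locally, the jumps of the
comparative index and the passages of the angles through multiples of $2\pi$ are
both recorded by the index of the same symmetric $n\times n$ matrix. As
applications we obtain the connection with the Maslov index and the Sturmian
comparison theorem. We also recover the formula for the comparative index
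(\v{S}epitka and \v{S}imon Hilscher, 2021) on which the original proof rests.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Fix a dimension $n\geq1$ and a compact interval $[a,b]$. A real $2n\times n$ matrix
$Y$ is called a \emph{Lagrangian plane} if
\[
  Y^T\J Y=0,\quad \rank Y=n,\qquad\text{where}\quad
  Y=\mm{X\\U},\quad \J=\mm{0&I\\-I&0},
\]
all blocks being $n\times n$. An example is the vertical plane $E:=(0\ \ I)^T$.
A continuous function on $[a,b]$ whose values are Lagrangian planes is a
\emph{continuous Lagrangian path}. The motivating examples are the conjoined bases
of a linear Hamiltonian system
\begin{equation}\label{H}
  y'=\J\,\mathcal H(t)\,y,\qquad \mathcal H^T(t)=\mathcal H(t),\quad t\in[a,b],
  \tag{H}
\end{equation}
whose Sturmian theory is concerned with the points where $X(t)$ loses rank.

There are two ways to count such points with signs and multiplicities. The first,
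going back to Lidskii \cite{Lid}, follows the arguments $\varphi_j(t)$ of the
eigenvalues of a unitary matrix built from $Y(t)$. The second, due to Elyseeva
\cite{E19,E20}, uses the comparative index \cite{E09,DES} and leads to the
oscillation number $\Nab{Y}$ and its dual $\Nsab{Y}$. Elyseeva, \v{S}epitka, and
\v{S}imon Hilscher extended these numbers to all continuous Lagrangian paths. Their
main result \cite[Theorem~3.8]{ESS} says that the two counts agree:
\begin{equation}\label{E:intro}
  \Nab{Y}=\sum_{j=1}^n\Big\lfloor\frac{\varphi_j(t)}{2\pi}\Big\rfloor\,\Big|_a^b,
  \qquad
  \Nsab{Y}=\sum_{j=1}^n\Big\lceil\frac{\varphi_j(t)}{2\pi}\Big\rceil\,\Big|_a^b.
\end{equation}
Here and below $f(t)|_\alpha^\beta:=f(\beta)-f(\alpha)$.

The proof in \cite{ESS} depends on the main theorem of a separate paper \cite{SS},
which writes the comparative index in terms of the Lidskii angles of three
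symplectic matrices. Another approach is offered by the relations of the comparative
index to the Kashiwara, triple, and H\"ormander indices \cite{E22,ESS2}, combined
with the identity of Zhou, Wu, and Zhu \cite[Theorem~1.1]{ZWZ}. A short proof of
that identity, within a calculus of the triple index, was given by Berkolaiko, Cox,
Latushkin, and Sukhtaiev \cite{BCLS}.

The purpose of this paper is to prove \eqref{E:intro}, in the full generality of
\cite{ESS}, with none of these tools. To paths $Y$ and $\hY$ we attach locally the
symmetric matrices $A=X(U-cX)^{-1}$ and $\hA=\hX(\hU-c\hX)^{-1}$, where $c$ is a real
constant. The comparative index and the Lidskii angles of $Y$ then satisfy
\[
  \mu(Y,\hY)=\ind(A-\hA)+\ind\hA-\ind A,\qquad
  \sum_{j=1}^n\Big\lfloor\frac{\varphi_j}{2\pi}\Big\rfloor=\text{const}-\ind A.
\]
The two rank conditions in the definition of the oscillation number say precisely
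that $A-\hA$ and $\hA$ have constant rank. Their indices are therefore constant, and
\eqref{E:intro} follows. The argument involves no cocycle identity or homotopy
invariance, no perturbation or limit, and no angles other than those of $Y$. The two
displayed identities have close precedents, which are credited in
Remark~\ref{R:credit}. Our contribution is to derive them directly and to show that
nothing else is needed.

In Section~\ref{S:index} we give the definitions and prove the two identities.
Section~\ref{S:osc} completes the proof of \eqref{E:intro}. The later sections are
not needed for that proof. They derive the connection with the Maslov index
(Section~\ref{S:Maslov}) and the comparison theorem together with the formula of
\cite{SS} (Section~\ref{S:compare}). Section~\ref{S:concl} contains final comments.

\section{Comparative index and Lidskii angles}\label{S:index}

We write $\ind$ for the number of negative eigenvalues of a symmetric matrix and
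$\dagger$ for the Moore--Penrose inverse. Recall that $I-X^\dagger X$ is the
orthogonal projector onto $\Ker X$. Let $Y$ and $\hY$ be Lagrangian planes with the
Wronskian $W=W(Y,\hY):=Y^T\J\hY=X^T\hU-U^T\hX$, and put
\[
  \M:=(I-X^\dagger X)\,W,\qquad V:=I-\M^\dagger\M,\qquad
  \Pc:=V\,W^TX^\dagger\hX\,V.
\]
The matrix $\Pc$ is symmetric, as \eqref{E:P} below will confirm. The
\emph{comparative index} and the \emph{dual comparative index} of \cite{E09} are
\[
  \mu(Y,\hY):=\rank\M+\ind\Pc,\qquad \mu^*(Y,\hY):=\rank\M+\ind(-\Pc).
\]

Set $K_Y:=(Y^TY)^{-1/2}$. Since $(U\pm iX)^*(U\pm iX)=Y^TY>0$, the matrices
\[
  u_Y:=(U+iX)K_Y,\qquad \Omega_Y:=(U+iX)(U-iX)^{-1}=u_Y\bar u_Y^{-1}
\]
are unitary. The \emph{Lidskii angles} of $Y$ are the arguments
$\varphi_1,\dots,\varphi_n$ of the eigenvalues of $\Omega_Y$. This agrees with
\cite{ESS}, where one takes the upper blocks $S_{11}=UK_Y$ and $S_{12}=XK_Y$ of the
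symplectic orthogonal matrix $Z_Y:=(\J YK_Y\ \ YK_Y)$ and uses
$(S_{11}-iS_{12})^{-1}(S_{11}+iS_{12})=\bar u_Y^{-1}u_Y$, which is similar to
$\Omega_Y$. Along a continuous path the angles can be chosen continuous, see
\cite[Theorem~II.5.2]{Kato}. We fix any such choice and define
\[
  q_j(t):=\Big\lfloor\frac{\varphi_j(t)}{2\pi}\Big\rfloor,\qquad
  q_j^*(t):=\Big\lceil\frac{\varphi_j(t)}{2\pi}\Big\rceil-1.
\]

We call $c\in\Rbb$ \emph{regular} for $Y$ if $U_c:=U-cX$ is invertible. The
polynomial $\det(U-cX)$ does not vanish at $c=i$, so all but finitely many real $c$
are regular. If $c$ is regular for $Y$ and $\hY$, we put
\begin{equation}\label{E:A}
  A:=XU_c^{-1},\qquad \hA:=\hX\hU_c^{-1}.
\end{equation}
These matrices are symmetric, because $U_c^TAU_c=U^TX-cX^TX$ is symmetric, and
likewise for $\hA$. Moreover $W=X^T\hU_c-U_c^T\hX=U_c^T(A-\hA)\,\hU_c$, so that
\begin{equation}\label{E:ranks}
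  \rank\hA=\rank\hX,\qquad \rank(A-\hA)=\rank W(Y,\hY).
\end{equation}

The first lemma is a standard fact, see e.g.\ \cite[Theorem~2.3]{Tian}. Its proof
consists in completing the square.

\begin{Lemma}\label{L:inertia}
Let $F,G,H$ be real $n\times n$ matrices with $G$ and $H$ symmetric. Put
$N:=(I-G^\dagger G)F$, $V:=I-N^\dagger N$, and $S:=H-F^TG^\dagger F$. Then the
quadratic form $h(x,v):=x^TGx+2x^TFv+v^THv$ has the index
$\ind G+\rank N+\ind(VSV)$.
\end{Lemma}

\begin{proof}
Replacing $x$ by $x-G^\dagger Fv$ turns $h$ into $x^TGx+2x^TNv+v^TSv$. The subspaces
$\im G$ and $\im N$ are orthogonal. Let $x_0$ and $x_1$ be the orthogonal projections
of $x$ onto them, and write $v=v_0+v_1$ with $v_0\in\Ker N$ and $v_1\in\im N^T$. The
form becomes
\[
  x_0^TGx_0+v_0^TSv_0+v_1^Tw,\qquad w:=2N^Tx_1+(I-V)S(2v_0+v_1)\in\im N^T.
\]
As $N^T$ maps $\im N$ bijectively onto $\im N^T$, we may use $w$ as a variable in
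place of $x_1$. The three summands then depend on separate variables, and their
indices are $\ind G$, $\ind(VSV)$, and $\rank N$.
\end{proof}

\begin{Lemma}[Comparative index]\label{L:mu}
If $c$ is regular for the Lagrangian planes $Y$ and $\hY$, then
\begin{align*}
  \mu(Y,\hY)&=\ind(A-\hA)+\ind\hA-\ind A,\\
  \mu^*(Y,\hY)&=\ind(\hA-A)+\ind(-\hA)-\ind(-A).
\end{align*}
\end{Lemma}

\begin{proof}
Replacing $U,\hU$ by $U_c,\hU_c$ gives Lagrangian planes with the same $X$, $\hX$,
and $W$, so we may assume that $c=0$. Consider the form $h$ of
Lemma~\ref{L:inertia} with
\[
  G:=U^TX,\qquad F:=U^T\hX,\qquad H:=\hU^T\hX.
\]
We compute its index in two ways. In the variables $\xi:=Ux$ and $\eta:=\hU v$,
\[
  h=\xi^TA\xi+2\xi^T\hA\eta+\eta^T\hA\eta
   =\xi^T(A-\hA)\,\xi+(\xi+\eta)^T\hA\,(\xi+\eta).
\]
Hence $h$ has the index $\ind(A-\hA)+\ind\hA$.

On the other hand, $G=U^TAU$ gives $\ind G=\ind A$, and $\Ker G=\Ker X$ gives
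$G^\dagger G=X^\dagger X$. Since $(I-X^\dagger X)X^T=0$, we get $N=-\M$, and the two
meanings of $V$ agree. Put $T:=G^\dagger FV$. The equality $NV=0$ reads $FV=GT$.
Cancelling $U^T$, and then using $T=G^\dagger GT=X^\dagger XT$, we find
\begin{equation}\label{E:T}
  \hX V=XT,\qquad T=X^\dagger\hX V.
\end{equation}
Consequently
\begin{equation}\label{E:P}
  VSV=V(HV-F^TT)=V(\hU^TX-\hX^TU)\,T=VW^TX^\dagger\hX V=\Pc.
\end{equation}
By Lemma~\ref{L:inertia}, the index of $h$ is $\ind A+\mu(Y,\hY)$. This proves the
first formula. The second is obtained in the same way from $-h$, for which $G$, $N$,
and $S$ change sign.
\end{proof}

\begin{Lemma}[Lidskii angles]\label{L:angles}
Let $Y$ be a continuous Lagrangian path, and let $c$ be regular for $Y(t)$ at all
points $t$ of an interval. Then there is an integer $m$ such that on this interval
\[
  \sum_{j=1}^nq_j(t)=m-\ind A(t),\qquad \sum_{j=1}^nq_j^*(t)=m-n+\ind(-A(t)).
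\]
\end{Lemma}

\begin{proof}
From $X=AU_c$ and $U=(I+cA)\,U_c$ we get
$\Omega_Y=[I+(c+i)A]\,[I+(c-i)A]^{-1}$. So for each $t$ the eigenvalues $\lambda_j$
of $A$ can be numbered in such a way that
$e^{i\varphi_j}=(1+c\lambda_j+i\lambda_j)/(1+c\lambda_j-i\lambda_j)$. In other words,
\[
  \varphi_j\in2\pi\Zbb\ \text{ if }\lambda_j=0,\qquad
  \cot(\varphi_j/2)=c+1/\lambda_j\ \text{ if }\lambda_j\neq0.
\]
Write $c=\cot(\delta/2)$ with $\delta\in(0,2\pi)$. Then $\varphi_j(t)$ never meets
$\delta+2\pi\Zbb$. By continuity there is an integer $m_j$, independent of $t$, with
$\varphi_j(t)-2\pi m_j\in(\delta-2\pi,\delta)$. We have $\cot(\psi/2)>c$ for
$\psi\in(0,\delta)$ and $\cot(\psi/2)<c$ for $\psi\in(\delta-2\pi,0)$, so
$\varphi_j-2\pi m_j$ has the same sign as $\lambda_j$. Thus $q_j=m_j-1$ if
$\lambda_j<0$, and $q_j=m_j$ otherwise. Similarly $q_j^*=m_j$ if $\lambda_j>0$, and
$q_j^*=m_j-1$ otherwise. Summing over $j$ gives the result with $m:=\sum_jm_j$.
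\end{proof}

\begin{Remark}\label{R:credit}
(i) Lemma~\ref{L:mu} can also be deduced from the main theorem of the comparative
index theory \cite[Theorem~2.2]{E09}. The use of Lemma~\ref{L:inertia} in that theory
is due to Elyseeva, see \cite{E09} and \cite[Section~2]{E22}.

(ii) The closest earlier work is \cite{BCLS}. Its Proposition~2.3 is the analogue of
Lemma~\ref{L:mu} for the triple index of Duistermaat \cite{Dui}, with matrices of the
type \eqref{E:A}. That paper also derives a related identity for invertible matrices
from the Haynsworth inertia formula. The polynomial argument for the existence of a
regular $c$ appears in \cite{BCLS,E22}.

(iii) Lemma~\ref{L:angles} is a form of the classical local description of the Maslov
index as the change in the inertia of a symmetric matrix, compare \cite{Dui,RS}.
\end{Remark}

\section{Oscillation numbers for Lagrangian paths}\label{S:osc}

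We use the general definition from \cite[Section~3]{ESS}, in which the auxiliary
planes may depend on $t$ and need not be transversal to $Y$ or to $E$.

\begin{Definition}\label{D:osc}
Let $Y$ be a continuous Lagrangian path on $[a,b]$. A partition $a=t_0<\dots<t_p=b$,
together with continuous symplectic matrices $R_k(t)$ on $[t_k,t_{k+1}]$ for
$0\leq k<p$, is \emph{admissible} for $Y$ if
\begin{equation}\label{E:adm}
  \rank W(R_k(t)E,Y(t))\ \text{ and }\ \rank\big((I\ \ 0)R_k(t)E\big)\
  \text{ are constant on }[t_k,t_{k+1}]
\end{equation}
for each $k$. The \emph{oscillation number} and the \emph{dual oscillation number}
of $Y$ are
\begin{align*}
  \Nab{Y}&:=\sum_{k=0}^{p-1}\mu(Y(t),R_k(t)E)\,\Big|_{t_k}^{t_{k+1}},\\
  \Nsab{Y}&:=\sum_{k=0}^{p-1}\mu^*(Y(t),R_k(t)E)\,\Big|_{t_{k+1}}^{t_k}.
\end{align*}
\end{Definition}

Admissible data exist. Indeed, a number which is regular for $Y(\tau)$ stays regular
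near $\tau$, so by compactness there are a partition and numbers $c_k$ regular for
$Y(t)$ on $[t_k,t_{k+1}]$. Then
$R_k:=\left(\begin{smallmatrix}0&I\\-I&c_kI\end{smallmatrix}\right)$ satisfies
\eqref{E:adm}, as $W(R_kE,Y)=U-c_kX$.

We now prove the main result, which is \cite[Theorem~3.8]{ESS}.

\begin{Theorem}\label{T:main}
Let $Y$ be a continuous Lagrangian path on $[a,b]$. For every admissible choice of
the partition and of the matrices $R_k(t)$ we have
\[
  \Nab{Y}=\sum_{j=1}^n\big(q_j(b)-q_j(a)\big),\qquad
  \Nsab{Y}=\sum_{j=1}^n\big(q_j^*(b)-q_j^*(a)\big).
\]
In particular, the two numbers do not depend on this choice.
\end{Theorem}

\begin{proof}
Fix $k$, put $\hY:=R_kE$, and let $\tau\in[t_k,t_{k+1}]$. Choose $c$ regular for
$Y(\tau)$ and $\hY(\tau)$. It remains regular for both paths on an interval which is
a neighborhood of $\tau$ in $[t_k,t_{k+1}]$. On this interval the continuous
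symmetric matrices $\hA$ and $A-\hA$ have constant rank, by \eqref{E:adm} and
\eqref{E:ranks}. Their numbers of positive and of negative eigenvalues are lower
semicontinuous and have a constant sum, so they are constant. Lemmas~\ref{L:mu}
and~\ref{L:angles} now show that
\[
  \mu(Y(t),\hY(t))-\sum_{j=1}^nq_j(t)\qquad\text{and}\qquad
  \mu^*(Y(t),\hY(t))+\sum_{j=1}^nq_j^*(t)
\]
are constant near $\tau$, because $\ind A(t)$ cancels in the first expression and
$\ind(-A(t))$ in the second. Being locally constant, both are constant on
$[t_k,t_{k+1}]$. Hence the $k$-th terms in Definition~\ref{D:osc} equal
$\sum_jq_j(t)|_{t_k}^{t_{k+1}}$ and $\sum_jq_j^*(t)|_{t_k}^{t_{k+1}}$, respectively.
Summation over $k$ completes the proof.
\end{proof}

For the applications we need the following known invariance property.

\begin{Corollary}\label{C:L}
Let $Y$ be a continuous Lagrangian path, and let $L(t)$ be a continuous symplectic
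matrix on $[a,b]$ whose upper right block is zero. Then $\Nab{LY}=\Nab{Y}$ and
$\Nsab{LY}=\Nsab{Y}$.
\end{Corollary}

\begin{proof}
Passing from $Y,\hY$ to $LY,L\hY$ preserves $W$ and multiplies $X,\hX$ from the left
by the invertible block $L_{11}$. Thus $X^\dagger X$, $\M$, and $V$ do not change.
Neither does $\Pc$, since \eqref{E:T} gives
$(L_{11}X)^\dagger L_{11}\hX V=X^\dagger XT=X^\dagger\hX V$. Therefore, if the
matrices $R_k$ are admissible for $Y$, then the matrices $LR_k$ are admissible for
$LY$ and give the same sums in Definition~\ref{D:osc}.
\end{proof}

\section{Oscillation numbers and Maslov index}\label{S:Maslov}

For continuous Lagrangian paths $Y$ and $\hY$ on $[a,b]$, the Maslov index is defined
in \cite{BF,HLS} by means of the unitary matrix
\[
  \Gamma:=-(X+iU)(X-iU)^{-1}(\hX-i\hU)(\hX+i\hU)^{-1}=-\Omega_Y^{-1}\Omega_{\hY}.
\]
Choose a partition $a=s_0<\dots<s_r=b$ and numbers $\eps_k\in(0,\pi)$ such that
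$-e^{i\eps_k}$ is not an eigenvalue of $\Gamma(t)$ for $t\in[s_k,s_{k+1}]$. Let
$\ell_k(t)$ be the number of eigenvalues of $\Gamma(t)$, with multiplicities, on the
arc $\{-e^{i\theta}:0\leq\theta<\eps_k\}$. Then
$\Mas(Y,\hY,[a,b]):=\sum_k\ell_k(t)|_{s_k}^{s_{k+1}}$. The next result is
\cite[Theorem~4.2]{ESS}.

\begin{Theorem}\label{T:Maslov}
Let $Y$ and $\hY$ be continuous Lagrangian paths on $[a,b]$. Let the integers
$q_j(t)$ correspond to the Lidskii angles $\varphi_j(t)$ of $\tY:=Z_Y^{-1}\hY$, that
is, of the matrix $Z_{\tY}=Z_Y^{-1}Z_{\hY}$. Then
\[
  \Mas(Y,\hY,[a,b])=\sum_{j=1}^n\big(q_j(b)-q_j(a)\big)=\Nab{Z^{-1}\hY}
\]
for every continuous symplectic $Z(t)$ such that $Z(t)E=Y(t)C(t)$ with $C(t)$
invertible.
\end{Theorem}

\begin{proof}
The blocks of $\tY=Z_Y^T\hY$ satisfy
$\tilde U+i\tilde X=K_Y(U-iX)^T(\hU+i\hX)=u_Y^{-1}(\hU+i\hX)$. Hence
\begin{equation}\label{E:similar}
  \Omega_{\tY}=u_Y^{-1}\Omega_{\hY}\,\bar u_Y
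  =u_Y^{-1}\big(\Omega_{\hY}\Omega_Y^{-1}\big)u_Y,
\end{equation}
which is similar to $-\Gamma$. It follows that
\[
  \ell_k(t)=\sum_{j=1}^n\Big(q_j(t)
  -\Big\lfloor\frac{\varphi_j(t)-\eps_k}{2\pi}\Big\rfloor\Big).
\]
The subtracted terms are constant on $[s_k,s_{k+1}]$ by the choice of $\eps_k$, and
summation over $k$ gives the first equality. Next, $L:=Z^{-1}Z_Y$ satisfies
$LE=EC^{-1}K_Y$, so its upper right block is zero. Since $Z^{-1}\hY=L\tY$, the second
equality follows from Theorem~\ref{T:main} and Corollary~\ref{C:L}.
\end{proof}

\section{Comparison theorem for Lagrangian paths}\label{S:compare}

Without the conditions \eqref{E:adm}, the terms $\ind\hA$ and $\ind(A-\hA)$ in
Lemma~\ref{L:mu} may vary. Their variations are again given by oscillation numbers,
and this yields \cite[Theorem~5.1]{ESS}.

\begin{Theorem}[Comparison theorem]\label{T:compare}
Let $Y$ and $\hY$ be continuous Lagrangian paths on $[a,b]$, and let $\hZ(t)$ be a
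continuous symplectic matrix such that $\hZ(t)E=\hY(t)C(t)$ with $C(t)$ invertible.
Then
\begin{align*}
  \Nab{Y}-\Nab{\hY}-\Nab{\hZ^{-1}Y}&=\mu(Y(t),\hY(t))\big|_a^b,\\
  \Nsab{Y}-\Nsab{\hY}-\Nsab{\hZ^{-1}Y}&=\mu^*(Y(t),\hY(t))\big|_b^a.
\end{align*}
\end{Theorem}

\begin{proof}
All terms are additive under subdivision of $[a,b]$, so we may assume that a single
$c$ is regular for both paths on $[a,b]$. Consider the symplectic matrix
\[
  Z_0:=\mm{I&0\\cI&I}\mm{I&\hA\\0&I},\qquad\text{for which}\quad
  Z_0E=\hY\hU_c^{-1},\quad Z_0^{-1}Y=\mm{A-\hA\\I}U_c.
\]
The upper right block of $\hZ^{-1}Z_0$ is zero, so by Corollary~\ref{C:L} we may
replace $\hZ$ by $Z_0$. The number $0$ is regular for $Z_0^{-1}Y$, and the
corresponding matrix \eqref{E:A} is $A-\hA$. By Theorem~\ref{T:main} and
Lemma~\ref{L:angles}, the oscillation numbers of $Y$, $\hY$, and $Z_0^{-1}Y$ are the
increments over $[a,b]$ of $-\ind A$, $-\ind\hA$, and $-\ind(A-\hA)$. Their dual
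oscillation numbers are the increments of $\ind(-A)$, $\ind(-\hA)$, and
$\ind(\hA-A)$. It remains to apply Lemma~\ref{L:mu}.
\end{proof}

Finally we recover \cite[Theorem~1.1]{SS}, the starting point of the proof in
\cite{ESS}. For a Lagrangian plane $Y$, let $\sigma(Y)$ and $\sigma^*(Y)$ be the sums
of its Lidskii angles taken in $[0,2\pi)$ and in $(0,2\pi]$, respectively.

\begin{Corollary}\label{C:SS}
Let $Y$ and $\hY$ be Lagrangian planes and $\tY:=Z_{\hY}^{-1}Y$. Then
\[
  \mu(Y,\hY)=\frac{\sigma(\hY)-\sigma(Y)+\sigma(\tY)}{2\pi},\qquad
  \mu^*(Y,\hY)=n-\frac{\sigma^*(\hY)-\sigma^*(Y)+\sigma^*(\tY)}{2\pi}.
\]
\end{Corollary}

\begin{proof}
Replacing $Y$ by $YK_Y$ does not change $A$, $\Omega_Y$, or $Z_Y$, and similarly for
$\hY$. In view of Lemma~\ref{L:mu} we may therefore assume that $U+iX$ and $\hU+i\hX$
are unitary. Joining these matrices to $I$ in the unitary group, we obtain Lagrangian
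paths $Y(t)$ and $\hY(t)$ on $[0,1]$ leading from $E$ to the given planes. Choose the
angles $\varphi_j,\hat\varphi_j,\tilde\varphi_j$ of $Y(t)$, $\hY(t)$, and
$\tY(t):=Z_{\hY(t)}^{-1}Y(t)$ to vanish at $t=0$. By \eqref{E:similar} with the two
paths interchanged, $\det\Omega_{\tY}=\det\Omega_Y/\det\Omega_{\hY}$. So the
continuous function $\sum_j(\varphi_j-\hat\varphi_j-\tilde\varphi_j)$ takes values in
$2\pi\Zbb$, and hence it is zero. Theorem~\ref{T:main} gives
\[
  2\pi\,\N(Y,[0,1])=\sum_j\varphi_j(1)-\sigma(Y(1)),\quad
  2\pi\,\N^*(Y,[0,1])=\sum_j\varphi_j(1)-\sigma^*(Y(1))+2\pi n,
\]
and likewise for $\hY$ and $\tY$. Now insert these values into
Theorem~\ref{T:compare} with $\hZ:=Z_{\hY}$ and use $\mu(E,E)=\mu^*(E,E)=0$.
\end{proof}

\section{Conclusions}\label{S:concl}

The theorems in this paper are those of \cite{ESS,SS}; what has changed is their
proof. Theorem~\ref{T:main} comes from writing one quadratic form in two ways
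(Lemma~\ref{L:mu}) and from the monotonicity of the cotangent
(Lemma~\ref{L:angles}). No property of the comparative index is assumed beyond its
definition, and the independence of the oscillation numbers of the partition is part
of the conclusion. The same two lemmas give the comparison theorem, and the formula
of \cite{SS} becomes a consequence of Theorem~\ref{T:main} instead of its
prerequisite.

\end{document}
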